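\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\Alt}{{\textstyle\bigwedge^{2}}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{A linear Horn recursion for Schur $P$- and $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purbhoo and Sottile characterized the non-zero structure constants of Schur
$P$- and $Q$-functions by inequalities that count boxes in pieces of shifted
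diagrams. We show that such a constant is non-zero exactly when a single ordinary
Littlewood-Richardson number is non-zero, namely the one indexed by the doubles
of its three strict partitions. The result has a quantitative form for any number
of factors, and it extends to equivariant cohomology. It yields a Horn recursion
that is linear in the doubled shapes, a saturation theorem, and a deterministic
non-vanishing test that is polynomial in the size of the diagrams. We also prove
that the ``naive'' necessary inequalities for the Lagrangian Grassmannian are
sufficient.
\end{abstract}

\maketitle

\section*{Introduction}

The structure constants $d^\lambda_{\mu,\nu}$ of the Schur $P$-functions govern
projective representations of symmetric groups and the Schubert calculus of
maximal orthogonal Grassmannians. Up to powers of $2$, they are also the structure
constants of the Schur $Q$-functions and of Lagrangian
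Grassmannians~\cite{Pr,St}. Tableau rules for them date from the 1980s, but a
counting rule need not give a good answer to the question:
\[
  \mbox{For which strict partitions is $d^\lambda_{\mu,\nu}$ positive?}
\]

For the ordinary Littlewood-Richardson numbers $a^\lambda_{\mu,\nu}$, the work of
Klyachko~\cite{Kly} and Knutson and Tao~\cite{KT} gives a very complete answer.
Positivity is described by the linear Horn inequalities, it is equivalent to an
eigenvalue problem, it is saturated, and it can be tested in polynomial
time~\cite{MNS}. Purbhoo and Sottile~\cite{PS1,PS2} found two Horn recursions for
$d^\lambda_{\mu,\nu}$. Their inequalities are not linear in the parts, and the other
features of the classical answer did not follow. Robichaux, Yadav, and Yong
observed that the obvious analog of saturation is false, and asked whether
positivity can be decided in polynomial time~\cite[Problem~7.8]{RYY}. The best
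algorithm known to us is the randomized one of Pak and Robichaux~\cite{PR}, which
applies to all classical types.

Our main result reduces the shifted question to the classical one. Let
$\wt\lambda$ be the partition obtained by gluing the shifted diagram of $\lambda$ to
its transpose. We prove that
\begin{equation}\label{E:main}
   d^\lambda_{\mu,\nu}\neq 0\quad\Longleftrightarrow\quad
   a^{\wt\lambda}_{\wt\mu,\wt\nu}\neq 0\,.
\end{equation}
All four features of the classical answer therefore carry over. We prove more
than~\eqref{E:main}: for any product of Schubert classes, the number of boxes that
must be deleted to make the product non-zero is exactly doubled when the shapes
are doubled. This stronger form gives~\eqref{E:main} in equivariant cohomology. It
also shows that the naive inequalities of~\cite[\S5.3]{PS2} are sufficient.

The implication $\Rightarrow$ in~\eqref{E:main} follows from work of Belkale and
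Kumar~\cite{BK1,BK2}, and a tableau proof of a special case was given by
Nguyen~\cite{Ng}. The two numbers in~\eqref{E:main} are generally different; see
the examples of Belkale, Kumar, and Ressayre~\cite{BKR}. The closest converse we
know is due to Ressayre~\cite{Re}, who used ordinary Littlewood-Richardson numbers
to decide when such structure constants in types $B$ and $C$ are \emph{equal to
one}. To our knowledge, the implication $\Leftarrow$ is new.

Our method descends from the study of the kernel of a general tangent vector by
Schofield~\cite{Sch}, Belkale~\cite{Be2}, and Purbhoo and Sottile~\cite{PS2}. The new
step is to apply it to the \emph{odd} orthogonal Grassmannian, where a tangent
vector is an alternating form on a space with a distinguished hyperplane. Such a
form determines two nested subspaces, and together they violate a type $A$
inequality.

Sections~\ref{S:classical} and~\ref{S:PQ} state the results.
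Section~\ref{S:geometry} translates them into linear algebra, and
Section~\ref{S:proofs} contains the proofs of the main theorems. We work over the
complex numbers.

\section{The classical Horn recursion}\label{S:classical}

Write $S_\kappa$ for the Schur function of a partition $\kappa$, so that
$S_\mu S_\nu=\sum_\lambda a^\lambda_{\mu,\nu}S_\lambda$. Partitions in the rectangle
$n\times m$ index the Schubert classes of the Grassmannian $Gr(n,n{+}m)$. These
multiply as Schur functions do, with shapes that leave the rectangle discarded.
Fix $s\geq1$, and write $[n]=\{1,\dots,n\}$.

\begin{definition}\label{D:defect}
A list $\kappa^\bullet=(\kappa^1,\dots,\kappa^s)$ of partitions in $n\times m$ is
\emph{feasible} if the product of its Schubert classes is non-zero. Its
\emph{defect} $\df(\kappa^\bullet)$ is the least total number of boxes whose
removal leaves a feasible list of partitions.

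A subset $I=\{i_1<\dots<i_r\}$ of $[n]$ indexes the Schubert class of $Gr(r,n)$ with
partition $(n{-}r{+}1{-}i_1,\dots,n{-}i_r)$. A list $I^\bullet$ of $r$-element subsets
is \emph{feasible} if the product of these classes is non-zero. It is a \emph{Horn
list} if the product is the class of a point, with coefficient $1$. We allow
$0\leq r\leq n$.
\end{definition}

\begin{theorem}[Classical Horn recursion]\label{T:classical}
For partitions $\kappa^1,\dots,\kappa^s\subset n\times m$,
\[
  \df(\kappa^\bullet)\ =\ \max_{I^\bullet}\
  \Bigl(\,\sum_{k=1}^s\sum_{i\in I^k}\kappa^k_i\ -\ rm\Bigr),
\]
where $I^\bullet$ ranges over all Horn lists in $[n]$ and $r=|I^k|$.
\end{theorem}

The criterion for defect zero is due to Klyachko and Knutson-Tao, with Belkale's
reduction to coefficient $1$~\cite{Be1}. The formula for the defect is essentially
Schofield's formula for generic extensions~\cite{Sch}. We include a proof in
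Section~\ref{S:Gr}, because we need the subspace that it produces.

\section{Doubling for Schur $P$- and $Q$-functions}\label{S:PQ}

Let $\Delta_n=(n,n{-}1,\dots,1)$. Strict partitions $\lambda\subset\Delta_n$ index the
Schubert classes of the Lagrangian Grassmannian $LG(n,2n)$ and of the orthogonal
Grassmannian $OG(n,2n{+}1)$. These multiply as the functions $Q_\lambda$ and
$P_\lambda$ respectively, with shapes that leave the staircase
discarded~\cite{Pr}. Define feasibility and defect for lists of strict partitions
as in Definition~\ref{D:defect}. Since $Q_\lambda$ is a positive multiple of
$P_\lambda$, \emph{both varieties have the same feasible lists and the same
defects.}

\begin{definition}
Let $\lambda\subset\Delta_n$ be strict, with shifted diagram
$D(\lambda)=\{(i,j)\mid i\leq j<i+\lambda_i\}$. The \emph{double}
$\wt\lambda\subset n\times(n{+}1)$ is the partition with boxes $(i,j{+}1)$ and $(j,i)$,
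for $(i,j)\in D(\lambda)$. In Frobenius notation it is
$(\lambda_1,\lambda_2,\dots\mid\lambda_1{-}1,\lambda_2{-}1,\dots)$.

For $I\subset[n]$, let $[\lambda]_I$ count the boxes of $D(\lambda)$ with both
coordinates in $I$, and let $\langle\lambda\rangle_I$ count those with at least one
coordinate in $I$.
\end{definition}

Write $\lambda^c$ for the complementary shape in the staircase or rectangle.
Doubling commutes with complementation, and $\mu\subset\lambda$ if and only if
$\wt\mu\subset\wt\lambda$.

\begin{example}
The double of $\lambda=(4,2,1)$ is $(5,4,4,1)$. For $I=\{1,3\}$ we have
$[\lambda]_I=3$ and $\langle\lambda\rangle_I=6$. Their sum is
$\wt\lambda_1+\wt\lambda_3$, as an instance of the identity
$[\lambda]_I+\langle\lambda\rangle_I=\sum_{i\in I}\wt\lambda_i$.
\end{example}

\begin{theorem}[Doubling]\label{T:double}
Let $\lambda^1,\dots,\lambda^s\subset\Delta_n$ be strict partitions. Then
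\[
   \df(\wt\lambda^1,\dots,\wt\lambda^s)\ =\ 2\,\df(\lambda^1,\dots,\lambda^s)\,,
\]
where the left side is computed in $n\times(n{+}1)$. In particular, a list is
feasible if and only if its double is feasible.
\end{theorem}

When $|\lambda|=|\mu|+|\nu|$, the list $(\lambda^c,\mu,\nu)$ is feasible exactly when
$d^\lambda_{\mu,\nu}\neq0$. Thus Theorem~\ref{T:double} contains~\eqref{E:main}. The
choice of double matters. The self-conjugate shapes coming from
$LG(n,2n)\subset Gr(n,2n)$ do not detect feasibility, since four single boxes are
feasible in $2\times2$ but not in $\Delta_2$.

\begin{theorem}[Three Horn recursions]\label{T:Horn}
Let $\lambda^1,\dots,\lambda^s\subset\Delta_n$ be strict partitions. As $I^\bullet$
ranges over all Horn lists in $[n]$, with $r=|I^k|$, each of the following has
maximum equal to $\df(\lambda^\bullet)$:
\begin{align*}
 &\mathrm{(a)}\qquad \frac12\Bigl(\,\sum_k\sum_{i\in I^k}\wt\lambda^k_i\ -\ r(n+1)\Bigr),\\
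 &\mathrm{(b)}\qquad \sum_k\,[\lambda^k]_{I^k}\ -\ \binom{r+1}{2},\\
 &\mathrm{(c)}\qquad \sum_k\,\langle\lambda^k\rangle_{I^k}\ -\ rn+\binom r2 .
\end{align*}
Hence for any one of the three, $\lambda^\bullet$ is feasible if and only if that
expression is at most $0$ for all Horn lists.
\end{theorem}

The proof shows that the maxima do not change if all feasible $I^\bullet$ are
allowed. System~(a) is the linear recursion of our title. After reindexing,
system~(b) is the first recursion of~\cite{PS1}, restricted here to
Littlewood-Richardson numbers equal to $1$. System~(c) is the dimension count on the
Grassmannian of isotropic $r$-planes. These are the naive inequalities, whose
necessity is shown in~\cite[\S5.3]{PS2}. We do not claim that any of the three
systems is irredundant.

\begin{example}
Take $n=3$ and $\lambda^\bullet=(21,21,\emptyset)$, whose double is
$(33,33,\emptyset)$. The list $(\{2\},\{2\},\{3\})$ is a Horn list, as two lines in
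the projective plane meet once. The three expressions are $\frac12(6-4)$, $2-1$, and
$4-3$. Each shows that $P_{321}$ does not occur in $P_{21}^2$.
\end{example}

\begin{corollary}\label{C:sat}
For strict partitions $\lambda,\mu,\nu\subset\Delta_n$, the following are equivalent.
\begin{enumerate}
\item $d^\lambda_{\mu,\nu}\neq0$.
\item $a^{N\wt\lambda}_{N\wt\mu,N\wt\nu}\neq0$ for some integer $N\geq1$.
\item There are $n\times n$ hermitian matrices $A$ and $B$ such that $A$, $B$, and
      $A+B$ have spectra $\wt\mu$, $\wt\nu$, and $\wt\lambda$.
\end{enumerate}
These conditions can be decided deterministically in time polynomial in $n$.
\end{corollary}

\begin{proof}
By~\cite{Kly,KT}, each of (2) and (3) is equivalent to
$a^{\wt\lambda}_{\wt\mu,\wt\nu}\neq0$, and this can be decided in polynomial
time~\cite{MNS}. Now apply~\eqref{E:main}.
\end{proof}

This answers~\cite[Problem~7.8]{RYY} when the shapes are given as diagrams. We make
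no claim for parts written in binary, since $\wt\lambda$ has $\lambda_1$ rows. The
forward implication in the next corollary is due to Nguyen~\cite{Ng}.

\begin{corollary}
Let $\lambda$ be a strict partition and $\mu$ a partition. Then $S_\mu$ occurs in
$P_\lambda$ if and only if $S_{\wt\lambda}$ occurs in $S_\mu S_{\mu^t}$.
\end{corollary}

\begin{proof}
If $\mu$ has $l$ parts, the coefficient of $S_\mu$ in $P_\lambda$ is
$d^{\mu+\Delta_l}_{\lambda,\Delta_l}$~\cite{St}. Removing the double of $\Delta_l$ from
the double of $\mu+\Delta_l$ leaves copies of $\mu$ and $\mu^t$ with no row or column
in common. Now apply~\eqref{E:main}.
\end{proof}

Finally, let $C^\lambda_{\mu,\nu}(X)$ be the structure constants of the Schubert
basis in the torus-equivariant cohomology of $X$.

\begin{theorem}[Equivariant doubling]\label{T:equiv}
For strict partitions $\lambda,\mu,\nu\subset\Delta_n$, the polynomials
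\[
  C^\lambda_{\mu,\nu}\bigl(LG(n,2n)\bigr),\qquad
  C^\lambda_{\mu,\nu}\bigl(OG(n,2n{+}1)\bigr),\qquad
  C^{\wt\lambda}_{\wt\mu,\wt\nu}\bigl(Gr(n,2n{+}1)\bigr)
\]
are either all zero or all non-zero.
\end{theorem}

The saturation theorem of Anderson, Richmond, and Yong~\cite{ARY} and the
polynomial-time test of Adve, Robichaux, and Yong~\cite{AdRY} concern the third
polynomial, so they now apply to the first two. The equivalence of the first two was
already known, and an equivariant form of the Purbhoo-Sottile inequalities was
studied by Monical. See~\cite{RYY} for both.

\section{The geometry of the proof}\label{S:geometry}

We first describe the linear algebra of conormal spaces. We then identify the defect
in these terms on each of our three varieties.

\subsection{Filtered spaces}
A \emph{filtered space} is a finite-dimensional vector space $A$ with $s$ decreasing
filtrations $(A^k_{\geq a})_{a\in\Z}$, each running from $A$ to $0$. Its \emph{$k$th
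weights} are the integers $a$, taken with multiplicity
$\dim A^k_{\geq a}/A^k_{\geq a+1}$. Subspaces, quotients, duals, and tensor
constructions inherit filtrations. For each $k$ there is a basis compatible with the
$k$th filtration and with any given chain of subspaces. Hence the weights of $A$ are
those of a subspace $B$ together with those of $A/B$. Weights change sign under
duality and add in tensor products.

Put $A^k_+=A^k_{\geq1}$, and consider the summation map $\bigoplus_kA^k_+\to A$. Let
$e(A)$ be the dimension of its kernel. Let $H(A)\subset A^*$ be the annihilator of its
image, and put $h(A)=\dim H(A)$. The number
\[
   \chi(A)\ =\ h(A)-e(A)\ =\ \dim A-\sum_k\dim A^k_+
\]
depends only on the weights. For a subspace $B\subset A$ we have
$\chi(A)=\chi(B)+\chi(A/B)$ and
\begin{equation}\label{E:basic}
   -\chi(B)\ \leq\ e(B)\ \leq\ e(A)\ \leq\ e(B)+e(A/B)\,.
\end{equation}
Call $B$ \emph{tight} if $-\chi(B)=e(A)$. Since
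$\chi(B+B')+\chi(B\cap B')\leq\chi(B)+\chi(B')$, it follows from~\eqref{E:basic} that
\emph{sums and intersections of tight subspaces are tight.}

The filtrations with prescribed weights form an irreducible variety, and
\emph{general} means lying in a suitable dense open subset. In any family with fixed
weights, $e$ and $h$ are upper semicontinuous.

We will differentiate in such families. Let a connected group $G$ act linearly on
$A$. For $g\in G^s$, let $A_g$ be $A$ with its $k$th filtration translated by $g_k$.
Over the open set where $e(A_g)$ is minimal, the spaces $H(A_g)$ form a vector bundle
$\mathcal H$. Suppose that $g=1$ lies in this open set, and take $\psi\in H(A)$, an
index $k$, and $\xi\in\operatorname{Lie}G$. Moving only the $k$th filtration, by
$\exp(t\xi)$, gives a curve that lifts to an analytic curve $\psi_t$ in $\mathcal H$
with $\psi_0=\psi$. For $x_j\in A^j_+$ we have $\psi_t(\exp(t\xi)x_k)=0$, and
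$\psi_t(x_j)=0$ if $j\neq k$. Differentiating at $t=0$ gives
\begin{equation}\label{E:deriv}
   \dot\psi(x_1+\dots+x_s)\ =\ -\psi(\xi x_k)\,.
\end{equation}

\subsection{The defect as a codimension}
Let $X=G/P$ be one of $Gr(n,n{+}m)$, $LG(n,2n)$, $OG(n,2n{+}1)$, and let $\B$ be the
variety of complete flags for $G$. For a list $\lambda^\bullet$ of shapes, set
\[
  \mathcal I=\{(F^1,\dots,F^s,x)\in\B^s\times X\mid x\in X_{\lambda^k}(F^k)
  \mbox{ for all }k\}.
\]
This is an irreducible projective variety of dimension
$\dim\B^s+\dim X-\sum_k|\lambda^k|$. Let $Y(\lambda^\bullet)$ be its image under the
projection $\pi\colon\mathcal I\to\B^s$.

\begin{lemma}\label{L:codim}
We have $\df(\lambda^\bullet)=\codim Y(\lambda^\bullet)$. At a general point of
$\mathcal I$, this is also the dimension of the kernel of the summation map from the
conormal spaces of the $X_{\lambda^k}(F^k)$ at $x$ to $T^*_xX$.
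\end{lemma}

\begin{proof}
By Kleiman's theorem~\cite{Kl}, $\lambda^\bullet$ is feasible exactly when
$Y(\lambda^\bullet)=\B^s$. Each simple root and each index $k$ give a
$\mathbb P^1$-fibration of $\B^s$. The union of the fibers that meet
$Y(\lambda^\bullet)$ is $Y(\mu^\bullet)$, where $X_{\mu^k}$ is the sweep of
$X_{\lambda^k}$ by the corresponding minimal parabolic subgroup and the other shapes
are unchanged. Here $\mu^k$ is $\lambda^k$ with at most one box removed. Every removal
of a corner arises in this way, because on these varieties the Bruhat covers are
given by simple reflections~\cite{Pro}. So removing a box lowers $\codim Y$ by at most
one.

Any two points of $\B^s$ are joined by a chain of these fibers. Hence if
$Y\neq\B^s$, some fibration enlarges $Y$, and the corresponding removal lowers
$\codim Y$ by exactly one. This proves the first claim.

At a general point, the kernel of $d\pi$ is the intersection of the tangent spaces
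$T_xX_{\lambda^k}(F^k)$. By generic smoothness it has dimension
$\dim\mathcal I-\dim Y$. The second claim follows by taking annihilators.
\end{proof}

Recall that $T^*_xX$ is the nilradical of the Lie algebra of the stabilizer of $x$.
The conormal space to the Schubert cell through $x$ is its intersection with the
nilradical of the Borel subalgebra of the flag. We regard a flag in the defining
representation $E$ as a filtration with distinct weights. The nilradical of its Borel
subalgebra is then the positive part of $E\otimes E^*$, $\Sym^2E$, or $\Alt E$, for
the general linear, symplectic, or orthogonal group.

\subsection{The classical Grassmannian}\label{S:Gr}
At $M\in Gr(n,n{+}m)$ the cotangent space is $V\otimes U$, where $V=M$ and
$U=(E/M)^*$. If the $k$th weights of $V$ and $U$ are $v_1>\dots>v_n$ and
$u_1>\dots>u_m$, then $M$ lies in the cell of the $k$th flag with partition
$\kappa^k_i=\#\{j\mid v_i+u_j>0\}$. The stabilizer of $M$ acts through all of
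$GL(V)\times GL(U)$. So Lemma~\ref{L:codim} gives
\begin{equation}\label{E:typeA}
   \df(\kappa^\bullet)\ =\ e(V\otimes U)\qquad
   \mbox{for independent general $V$ and $U$.}
\end{equation}

Let $V$ be any filtered space whose $k$th weights are distinct for each $k$. The
\emph{position} of a subspace $K\subset V$ is the list $I^\bullet$ in which
$i\in I^k$ if the $i$th largest $k$th weight of $V$ is a weight of $K$. It records the
Schubert cells containing $K$. Kleiman's theorem and~\eqref{E:typeA} give three facts.
\begin{itemize}
\item[(P1)] If $V$ is general, the positions of its subspaces are exactly the feasible
  lists.
\item[(P2)] If $e(K\otimes(V/K)^*)=0$, then the position of $K$ is feasible. Conversely,
  if the position is feasible, then $e(K\otimes(V/K)^*)=0$ for general filtrations
  among those giving $K$ that position. Such filtrations induce general filtrations
  on $K$ and on $V/K$.
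\item[(P3)] Let $V$ be general, and consider a property of subspaces that depends only
  on position. If there is a largest, or a smallest, subspace with this property,
  then its position is a Horn list.
\end{itemize}
For (P3), note that this subspace is the only one in its position. The intersection of
the Schubert cells is transverse and is dense in that of the Schubert varieties. This
use of uniqueness follows Belkale~\cite{Be1}.

\begin{proof}[Proof of Theorem~\ref{T:classical}]
Let $V$ and $U$ be as in~\eqref{E:typeA}. If $K\subset V$ has position $I^\bullet$,
then
\[
  -\chi(K\otimes U)\ =\ \sum_k\sum_{i\in I^k}\kappa^k_i-rm\,.
\]
By (P1) and~\eqref{E:basic}, this is at most $\df(\kappa^\bullet)$ for every feasible
$I^\bullet$. It suffices to find one $K$ with $K\otimes U$ tight. Indeed, such $K$ are
closed under sums, and (P3) applies to the largest.

We use induction on $\dim V$, following Schofield~\cite{Sch}. Choose $U$ general enough
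for each of the finitely many lists of weights of subspaces of $V$. If
$H(V\otimes U)=0$, take $K=V$. Otherwise choose $0\neq\varphi\in H(V\otimes U)$ and put
$L=\{v\mid\varphi(v\otimes U)=0\}$, a proper subspace of $V$.

Apply~\eqref{E:deriv} with $G=GL(U)$. If $\sum_j x_j=0$ with
$x_j\in(V\otimes U)^j_+$, then $\varphi(\xi x_k)=0$ for all
$\xi\in\operatorname{End}(U)$ and all $k$. This forces $x_k\in L\otimes U$. Hence
$e(L\otimes U)=e(V\otimes U)$.

The elements of $GL(V)$ that preserve $L$ and act trivially on $V/L$ fix $\varphi$, and
they induce all of $GL(L)$. Translate the filtrations of $V$ by general such elements.
This keeps $V$ general, keeps $\varphi$ in $H(V\otimes U)$, and makes $L$ general. By
induction there is $K\subset L$ with $-\chi(K\otimes U)=e(L\otimes U)=e(V\otimes U)$.
By (P1), the position of $K$ occurs in every general $V$.
\end{proof}

\subsection{The Lagrangian and orthogonal Grassmannians}
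For a strict partition $\lambda\subset\Delta_n$, let $w(\lambda)=(w_1>\dots>w_n)$ consist
of the parts of $\lambda$ and the negatives of the other elements of $[n]$. If $w_i>0$,
then exactly $\lambda_i$ indices $j\geq i$ satisfy $w_i+w_j>0$, namely those with
$|w_j|\leq w_i$. It follows that
\begin{equation}\label{E:weights}
\begin{split}
  D(\lambda)\ &=\ \{(i,j)\mid i\leq j,\ w_i+w_j>0\}\,,\\
  \wt\lambda_i\ &=\ \#\{u\in w(\lambda)\cup\{0\}\mid w_i+u>0\}\,.
\end{split}
\end{equation}

A \emph{pair of type} $\lambda^\bullet$ is a filtered space $U$ with a hyperplane $V$
such that, for each $k$, the $k$th weights of $V$ are $w(\lambda^k)$ and the $k$th weight
of $U/V$ is $0$. The connected group
\[
   \Gamma\ =\ \{g\in GL(U)\mid (g-1)U\subset V\}
\]
has Lie algebra $\Hom(U,V)$, and $\Gamma^s$ acts transitively on the filtrations of this
type. For a general pair, $V$ is general. The space $U$ need not be general, and this is
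the main difficulty below.

\begin{lemma}\label{L:BC}
For a general pair of type $\lambda^\bullet$,
\[
  e(\Sym^2V)\ =\ \df(\lambda^\bullet)\ =\ e(\Alt U)
  \qquad\mbox{and}\qquad h(\Sym^2V)\ =\ h(\Alt U)\,.
\]
\end{lemma}

\begin{proof}
Give isotropic flags the weights $\pm1,\dots,\pm n$ in the symplectic case and
$0,\pm1,\dots,\pm n$ in the orthogonal case. The Schubert cell of $\lambda$ consists of
the maximal isotropic subspaces $M$ with weights $w(\lambda)$.

On $LG(n,2n)$, the cotangent space at $M$ is $\Sym^2M$, and the stabilizer of $M$ acts
through $GL(M)$. On $OG(n,2n{+}1)$, the cotangent space is
$M\wedge M^\perp=\Alt M^\perp$. There $M\subset M^\perp$ is a pair of type
$\lambda^\bullet$, and the stabilizer of $M$ acts on $M^\perp$ through a group containing
$\Gamma$. In both cases the conormal spaces are the positive parts. The two varieties
have the same defects, so Lemma~\ref{L:codim} gives the claim about $e$. The claim about
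$h$ follows, as both spaces have $\chi=\binom{n+1}2-\sum_k|\lambda^k|$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\subsection{Doubling}\label{S:double}
We prove Theorem~\ref{T:double}. Put $\delta=\df(\lambda^\bullet)$, and let $V\subset U$
be a general pair of type $\lambda^\bullet$. Let $V'$ and $U'$ be \emph{independent}
general filtered spaces with the same weights as $V$ and $U$. By~\eqref{E:typeA}
and~\eqref{E:weights}, we must show that $e(V'\otimes U')=2\delta$.

The sequence $0\to\Sym^2V\to V\otimes U\to\Alt U\to0$ is exact, and the outer terms carry
the induced filtrations. Semicontinuity, \eqref{E:basic}, and Lemma~\ref{L:BC} give
\begin{equation}\label{E:upper}
   e(V'\otimes U')\ \leq\ e(V\otimes U)\ \leq\ e(\Sym^2V)+e(\Alt U)\ =\ 2\delta\,.
\end{equation}

For the reverse inequality, view $\psi\in H(\Alt U)$ as an alternating form on $U$, and set
\[
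   K\ =\ V\cap\ker\psi\,,\qquad T\ =\ \{y\in U\mid\psi(y,V)=0\}\,.
\]
There are two cases.
\begin{itemize}
\item[(i)] If $\ker\psi\not\subset V$, then $U=V+\ker\psi$, so $T=\ker\psi$.
\item[(ii)] If $\ker\psi\subset V$, then $V/K$ is a hyperplane in the symplectic space
  $U/K$. Its perpendicular line $T/K$ lies in it, so $T\subset V$.
\end{itemize}
In both cases $K$ is a hyperplane in $T$.

The bundle $\mathcal H$ for the action of $\Gamma$ on $\Alt U$ is irreducible. It has a
dense open subset $\mathcal H^\circ$ on which $\dim\ker\psi$ and $\dim T$ are constant, so
that the same case holds throughout $\mathcal H^\circ$. As our pair is general, we may
choose $\psi$ in $\mathcal H^\circ$.

\medskip\noindent\emph{Step 1: $\chi(\Alt T)=-\delta$.}
This step adapts the argument of Purbhoo and Sottile~\cite{PS2} to the non-reductive
group $\Gamma$.

Let $\psi_t$ be any analytic curve in $\mathcal H^\circ$ through $\psi$. Any $y,z\in T$
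extend to curves $y_t,z_t$ in the corresponding spaces $T_t$, and $\psi_t(y_t,z_t)=0$.
Therefore
\[
   \dot\psi(y,z)\ =\ -\psi(\dot y,z)-\psi(y,\dot z)\ =\ 0\,.
\]
In case (i) this holds because $y,z\in\ker\psi$, and in case (ii) because
$\dot y,\dot z\in V$. Thus $\dot\psi$ vanishes on $\Alt T$. Taking lines in the fiber
$H(\Alt U)$, we see that every element of this fiber vanishes on $\Alt T$. Hence
$h(\Alt U/\Alt T)=h(\Alt U)$.

Next suppose that $x_j\in(\Alt U)^j_+$ and $\sum_jx_j\in\Alt T$. By~\eqref{E:deriv}, each
$x_k$ is annihilated by all of the forms
\[
   (y,z)\ \longmapsto\ \psi(\xi y,z)-\psi(\xi z,y)\,,\qquad\xi\in\Hom(U,V)\,.
\]
The map $v\mapsto\psi(v,\cdot)$ sends $V$ onto the annihilator of $T$. So $\psi(\xi y,z)$
is an arbitrary bilinear form vanishing for $z\in T$, and the displayed forms make up the
whole annihilator of $\Alt T$. Hence $x_k\in\Alt T$, which proves $e(\Alt U/\Alt T)=0$.
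We conclude that
\[
  \chi(\Alt T)\ =\ \chi(\Alt U)-\chi(\Alt U/\Alt T)\ =\ \chi(\Alt U)-h(\Alt U)\ =\ -\delta\,.
\]

\medskip\noindent\emph{Step 2: $\chi(K\otimes T)\leq-2\delta$.}
Since $U/V$ has weight $0$, we have $U^k_+\subset V$ and $U=V+U^k_{\geq0}$. Let
$y\in T\cap U^k_+$. Then $\psi(y,V)=0$ by the definition of $T$, and
$\psi(y,U^k_{\geq0})=0$ because $\psi\in H(\Alt U)$. Thus $y\in V\cap\ker\psi=K$. The line
$T/K$ therefore has no positive weight, and so $\chi(K\otimes T/K)\geq\chi(K)$.

For any filtered space $A$, the weights of $\Sym^2A$ are those of $\Alt A$ together with
twice those of $A$. Hence
\begin{equation}\label{E:symalt}
   \chi(\Sym^2A)\ =\ \chi(\Alt A)+\chi(A)\,.
\end{equation}
It follows that
\begin{equation}\label{E:Ktight}
   \chi(\Sym^2K)\ \leq\ \chi(\Alt K)+\chi(K\otimes T/K)\ =\ \chi(\Alt T)\ =\ -\delta\,.
\end{equation}
The exact sequence $0\to\Sym^2K\to K\otimes T\to\Alt T\to0$ now gives
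$\chi(K\otimes T)\leq-2\delta$.

\medskip\noindent\emph{Step 3: The position of $T$ in $U$ is feasible.}
We cannot use (P1), as $U$ need not be general.

In case (i), $T$ lies in the open set of subspaces of its dimension that are not contained
in $V$. The group $\Gamma$ acts transitively on this set, and our flags are general
$\Gamma$-translates. By Kleiman's theorem, their Schubert cells meet transversally at every
point of this set. So $e(T\otimes(U/T)^*)=0$, and (P2) applies.

In case (ii), $T\subset V$. By~\eqref{E:symalt}, Step~1, \eqref{E:basic}, and
Lemma~\ref{L:BC},
\[
   \chi(T)\ =\ \chi(\Sym^2T)+\delta\ \geq\ -e(\Sym^2V)+\delta\ =\ 0\,.
\]
The position of $T$ in $V$ is feasible by (P1). For the rest of this step only, replace the
filtrations of the pair by general ones among those that give $T$ the same weights. Then
$e(T\otimes(V/T)^*)=0$ by (P2). Moreover the $T^k_+$ are general subspaces of $T$, and their
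dimensions sum to at most $\dim T$ because $\chi(T)\geq0$. They are therefore independent,
which says that $e(T)=0$. In the exact sequence
\[
  0\ \to\ T\otimes(U/V)^*\ \to\ T\otimes(U/T)^*\ \to\ T\otimes(V/T)^*\ \to\ 0\,,
\]
the first term is isomorphic to $T$ as a filtered space. So $e(T\otimes(U/T)^*)=0$
by~\eqref{E:basic}, and (P2) applies again.

\medskip\noindent\emph{Step 4: Conclusion.}
The position of $K$ in $V$ is feasible by (P1). Together with Step~3 and (P1), this gives
subspaces $K'\subset V'$ and $T'\subset U'$ with the same weights as $K$ and $T$. Therefore
\[
   e(V'\otimes U')\ \geq\ -\chi(K'\otimes T')\ =\ -\chi(K\otimes T)\ \geq\ 2\delta\,.
\]
So equality holds throughout~\eqref{E:upper}, and Theorem~\ref{T:double} is proved. \qed

\subsection{The three recursions}
We prove Theorem~\ref{T:Horn}. Part~(a) is immediate from Theorems~\ref{T:classical}
and~\ref{T:double}.

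Keep the notation $\delta$ and $V\subset U$, and now let $K$ be any subspace of $V$. Write
$K{\cdot}V$ for the kernel of $\Sym^2V\to\Sym^2(V/K)$. If $K$ has position $I^\bullet$, then
by~\eqref{E:weights} the expressions (b) and (c) are $-\chi(\Sym^2K)$ and
$-\chi(K{\cdot}V)$. By (P1), \eqref{E:basic}, and Lemma~\ref{L:BC}, both are at most $\delta$
for every feasible $I^\bullet$. It remains to attain this bound on a Horn list.

For (b), inequality~\eqref{E:Ktight} provides a subspace $K$ with $\Sym^2K$ tight in
$\Sym^2V$. Such subspaces are closed under intersection, as
$\Sym^2K_1\cap\Sym^2K_2=\Sym^2(K_1\cap K_2)$. Apply (P3) to the smallest.

For (c), the subspaces $K$ with $K{\cdot}V$ tight are closed under sums. By (P3) it is enough
to find one of them. Equivalently, we need $K\subset V$ with
\begin{equation}\label{E:naive}
   \chi(\Sym^2(V/K))\ =\ h(\Sym^2V)\,.
\end{equation}
We use induction on $n$. If $\delta=0$, take $K=0$. Suppose that $\delta>0$. By part~(a),
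there is a feasible position whose subspaces $L\subset V$ satisfy
$-\chi(L\otimes U)=2\delta$. In particular $L\neq0$.

Choose a general point of the irreducible variety of filtrations of the pair together with a
subspace $L$ in this position. Then $V\subset U$ is a general pair, since the position is
feasible. So is $V/L\subset U/L$, since the stabilizer of $L$ in $\Gamma$ maps onto the
corresponding group for $U/L$. Here we renumber the absolute values of the weights of $V/L$
as $1,2,\dots$, keeping their order and the signs. This changes none of the positive parts
that we use.

Equality in~\eqref{E:upper} gives $e(V\otimes U)=2\delta$, so
\[
  h((V/L)\otimes U)\ \geq\ \chi((V/L)\otimes U)\ =\ \chi(V\otimes U)+2\delta
  \ =\ h(V\otimes U)\,.
\]
Thus every element of $H(V\otimes U)$ vanishes on $L\otimes U$. Each $\psi\in H(\Alt U)$
restricts to such an element, so $L\subset\ker\psi$. Hence $h(\Alt U)=h(\Alt(U/L))$.
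Applying Lemma~\ref{L:BC} to both pairs, we obtain $h(\Sym^2V)=h(\Sym^2(V/L))$.

By induction, there is a subspace $K/L$ of $V/L$ with
$\chi(\Sym^2(V/K))=h(\Sym^2(V/L))$. This is~\eqref{E:naive}. By (P1), the position of $K$
occurs in every general $V$. \qed

\subsection{Equivariant cohomology}
Theorem~\ref{T:equiv} follows at once from Theorem~\ref{T:double} and the next proposition,
since doubling multiplies both sides of~\eqref{E:equiv} by $2$ and respects containment.
Non-vanishing criteria of this kind appear in~\cite{ARY,CFXY}, and related questions are
treated in~\cite[\S B.1.8]{ZH}. We claim no novelty for the proposition, and prove it for
completeness.

\begin{proposition}
Let $X$ be one of $Gr(n,n{+}m)$, $LG(n,2n)$, $OG(n,2n{+}1)$. Then
$C^\lambda_{\mu,\nu}(X)\neq0$ if and only if $\mu,\nu\subset\lambda$ and
\begin{equation}\label{E:equiv}
   \df(\lambda^c,\mu,\nu)\ =\ |\mu|+|\nu|-|\lambda|\,.
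\end{equation}
\end{proposition}

\begin{proof}
Let $F$ and $F^-$ be opposite flags fixed by the torus, and let
$R=X_\nu(F)\cap X_{\lambda^c}(F^-)$. Then $C^\lambda_{\mu,\nu}=\int_X[X_\mu(F)]\cdot[R]$. If
$\nu\not\subset\lambda$, then $R$ is empty and the coefficient is zero. Otherwise the
Richardson variety $R$ is irreducible, and so is
\[
   Z\ =\ \{(F',x)\in\B\times R\mid x\in X_\mu(F')\}\,.
\]
Let $p\colon Z\to\B$ be the projection. The universal Schubert variety
$\{(F',x)\mid x\in X_\mu(F')\}$ is a fiber bundle over both $\B$ and $X$. Consequently
$C^\lambda_{\mu,\nu}$ is the restriction of the equivariant class $p_*[Z]$ to the fixed point
$F$.

The class $p_*[Z]$ is a positive multiple of $[p(Z)]$ if $p$ is generically finite onto its
image, and is zero otherwise. The tangent weights of $\B$ at $F$ lie in an open half-space.
At such a point, the class of an invariant subvariety has non-zero restriction exactly when
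the subvariety contains the point~\cite[\S4]{Br}. Now $F\in p(Z)$ means that $X_\mu(F)$ meets
$R$, which happens exactly when $\mu\subset\lambda$.

Finally, pairs of opposite flags form a dense $G$-orbit in $\B^2$. Over this orbit, the map
$\pi$ for the list $(\lambda^c,\mu,\nu)$ is the family of translates of $p$. By
Lemma~\ref{L:codim}, the general non-empty fiber of $p$ therefore has dimension
$\df(\lambda^c,\mu,\nu)+|\lambda|-|\mu|-|\nu|$. So $p$ is generically finite onto its image
exactly when~\eqref{E:equiv} holds.
\end{proof}

\end{document}
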